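\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\X}{{\cal X}}
\newcommand{\E}{{\cal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\qbar}{\bar{q}}
\newcommand{\psibar}{\bar{\psi}}

\begin{document}

\title{{\bf An Elementary Proof of the Refined Stability Theorem
       for Most Probable Flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\small
\noindent
The refined stability theorem of Ellis, Haven and Turkington states
that a nondegenerate microcanonical equilibrium of two-dimensional or
quasi-geostrophic flow is nonlinearly stable: the $L^2$ norm of a small
vorticity perturbation never exceeds a fixed multiple of its initial
value.  A short, direct proof is given.  A pointwise change of variable
makes the entropy term exactly quadratic, at the cost of an error that
is of second order in $L^1$ and is therefore harmless to the energy and
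the circulation.  The conservation laws then give one cubic inequality
for the size of the perturbation.  No penalized Lyapunov functional,
dual variational principle or compactness argument is needed.  Nor is
the entropy required to be twice differentiable on $L^2$, a property
that the original argument uses and that fails in general.
\end{abstract}

%==========================================================================
\section{Introduction}

\noindent
Jets and large vortices in a nearly ideal planar fluid can survive for
very long times in turbulent surroundings.  Statistical equilibrium
theory describes them as states of maximum entropy, and for that
description to be credible these states should be dynamically stable.
When the energy and circulation are treated canonically, stability
follows by the method of Arnold \cite{Arnold,HMRW}.  Ellis, Haven and
Turkington \cite{EHT} showed that imposing the two invariants as
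constraints can produce many further equilibria, which may violate
Arnold's conditions by a wide margin.  The result they single out as
most significant, Theorem 7 of \cite{EHT}, is that these flows too are
stable, provided that the second variation is coercive in the
directions tangent to the constraints.  This criterion has since been
adopted in the physical literature; see, for example, \cite{NCD}.

The argument in \cite{EHT} has two stages.  Quadratic penalties are
first added to Arnold's functional, and their coefficients are adjusted,
through estimates of the tangential, normal and mixed terms, until the
second variation is positive in every direction.  The penalized
functional is then compared with its second variation on a ball in
$L^2$.  The second stage is only indicated there, and it conceals a real
difficulty.  For a compactly supported prior distribution, for instance,
the functional takes the value $+\infty$ in every such ball.  The
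failure of second-order expansions in $L^2$ is familiar in optimal
control as the two-norm discrepancy \cite{CT}.

Rigorous ways around this difficulty are known in related problems.
Wolansky and Ghil \cite{WG} pass by a Legendre transform to a
supporting functional.  Wang and Zuo \cite{WZ} combine that method with
compactness in a rearrangement class to extend Arnold's second theorem.
The work closest in aim to ours is that of Guo and Rein \cite{GR} on
stellar dynamics, who deduce a linear stability bound from positivity on
a tangent space.  They argue by contradiction, taking a weak limit of
normalized perturbations and controlling the remainder by Egorov's
theorem.  When the relevant Casimir is the quadratic enstrophy there is
no remainder, and direct estimates are possible, as in \cite{WW}.

In the present paper we reduce the general case to the quadratic one.
We replace the perturbation $z$, point by point, by a variable $u$ in
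which the entropy term equals its own second variation.  The difference
$u-z$ need not be small compared with $z$ in $L^2$, but its $L^1$ norm
is $O(\|z\|^2)$.  Since the energy and circulation test the vorticity
only against bounded functions, that is enough.  The nondegeneracy
hypothesis is then applied once, to the tangential part of $u$, and the
penalization becomes unnecessary.

The ingredients are classical.  The energy-Casimir functional, and the
freedom to redefine its integrand outside the range of the steady state,
go back to Arnold \cite{Arnold,HMRW}.  The substitution is the Morse
lemma in one variable \cite{Milnor}, and our handling of the constraints
is the Lipschitz estimate that underlies exact penalty methods
\cite{Clarke}.  What we add is their combination with the $L^1$ bound,
which we have not seen used for this problem.

Sections 2 and 3 fix the model and the hypotheses, which are those of
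\cite{EHT}; no result of that paper is assumed.  Section 4 contains the
theorem and its proof.  In Section 5 we show that the theorem also holds
for the prior distribution used in the computations of \cite{EHT}, which
falls outside their standing assumption.

%==========================================================================
\section{Formulation of the model}

\noindent
{\bf 2.1 Dynamics and invariants.}  In the channel
$\X = \{ |x_1| < \ell_1/2, \; |x_2| < \ell_2/2 \}$ the potential
vorticity $q$ and the streamfunction $\psi$ evolve according to
\begin{equation} \label{qg}
\frac{\partial q}{\partial t}
 + \frac{\partial q}{\partial x_1}\frac{\partial \psi}{\partial x_2}
 - \frac{\partial q}{\partial x_2}\frac{\partial \psi}{\partial x_1} = 0 \, ,
\qquad q = -\Delta \psi + r^{-2}\psi + b \, .
\end{equation}
Here $0 < r \le \infty$, the topography $b$ is continuous on the closure
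$\overline{\X}$, and $\psi$ is $\ell_1$-periodic in $x_1$ and vanishes
on the walls $x_2 = \pm \ell_2/2$.  We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the inner product and norm of $L^2(\X)$, and $G$ for the
inverse of $-\Delta + r^{-2}$, so that $\psi = G(q-b)$.  The letter $K$
stands for positive constants that depend only on the model and on the
equilibrium under study.  The constants implied by $O(\cdot)$ are of the
same kind.

The operator $-\Delta + r^{-2}$ has an orthonormal basis of
eigenfunctions $e_k$, $k \in {\mathbb Z} \times \{1,2,\ldots\}$, which
are uniformly bounded products of sines and cosines.  The eigenvalues
$\lambda_k$ are comparable to $|k|^2$, and so
$\sum \lambda_k^{-2} < \infty$.  By the Cauchy-Schwarz inequality the
series $Gz = \sum \lambda_k^{-1} (z,e_k) e_k$ converges uniformly.  Thus
$G$ is symmetric, $Gz$ is continuous on $\overline{\X}$, and
\begin{equation} \label{green}
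\| Gz \|_{\infty} \; \le \; K \|z\| \qquad (\, z \in L^2(\X) \,) \, .
\end{equation}

The energy and the circulation are
\[
H(q) \doteq \tfrac{1}{2} \, (q-b, G(q-b)) \, , \qquad
C(q) \doteq (1, q-b) \, .
\]
Ideal flow conserves both of them, as well as every generalized
enstrophy $\int a(q) \, dx$ \cite{HMRW,MP}.  As in \cite{EHT}, we are
concerned with solutions that obey these laws, and not with the Cauchy
problem.  All that we use about a solution of (\ref{qg}) is that
$t \mapsto q(t)$ is continuous in $L^2(\X)$ and that
\begin{equation} \label{laws}
\begin{gathered}
H(q(t)) = H(q(0)) \, , \qquad C(q(t)) = C(q(0)) \, , \\
\int_{\X} a(q(t)) \, dx \; \le \; \int_{\X} a(q(0)) \, dx
\end{gathered}
\end{equation}
for all convex $a \in C^2(\R)$ with bounded second derivative.

\vspace{.2in}
\noindent
{\bf 2.2 Prior distribution and information.}  Let $\rho$ be a
probability distribution on $\R$, not a point mass, such that
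\begin{equation} \label{decay}
\int_{\R} e^{\alpha y^2} \rho(dy) < \infty
\qquad \mbox{for some } \alpha > 0 \, .
\end{equation}
The information, or negative entropy, $I$ is defined by
\[
f(\eta) \doteq \log \int_{\R} e^{\eta y} \rho(dy) \, , \quad
i(y) \doteq \sup_{\eta} \, [ \eta y - f(\eta) ] \, , \quad
I(q) \doteq \int_{\X} i(q) \, dx \, .
\]
The function $f$ is smooth on $\R$, and $f''>0$ because it is a
variance.  Hence $f'$ maps $\R$ diffeomorphically onto an open interval
$Y$.  On $Y$ the function $i$ is smooth, with $i' = (f')^{-1}$ and
$i''>0$; outside the closure of $Y$ it equals $+\infty$.

%==========================================================================
\section{Maximum entropy states}

\noindent
For $E>0$ and $\Gamma \in \R$, the microcanonical equilibrium set
$\E^{E,\Gamma}$ consists of the states $\qbar \in L^2(\X)$ with
$I(\qbar) < \infty$ that minimize $I$ subject to $H=E$ and $C=\Gamma$.
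Fix such a state and put $\psibar \doteq G(\qbar - b)$.  For every
$z \in L^2(\X)$,
\begin{equation} \label{expand}
H(\qbar+z) - E = (\psibar,z) + \tfrac{1}{2} (z,Gz) \, , \qquad
C(\qbar+z) - \Gamma = (1,z) \, .
\end{equation}
The nondegeneracy condition below involves $i''(\qbar)$, and so it
presupposes that $\qbar(x) \in Y$ almost everywhere.  We assume this
from now on.

\vspace{.2in}
\noindent
{\bf 3.1 First-order conditions.}  There are unique multipliers
$\beta, \gamma \in \R$, and a compact interval $[y_-,y_+] \subset Y$,
such that almost everywhere
\begin{equation} \label{mf}
i'(\qbar) + \beta \psibar + \gamma = 0 \, , \qquad
y_- \le \qbar \le y_+ \, .
\end{equation}
In particular $\qbar$ is a function of $\psibar$, and the flow is
steady.  The stability analysis in \cite{EHT} starts from this
mean-field equation; we include a derivation for completeness.

Exhaust $Y$ by increasing compact intervals $Y_n$, and let
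$\X_n \doteq \{ \qbar \in Y_n \}$.  The function $\psibar$ is not
constant, since it vanishes on the walls and $E>0$.  Hence $1$ and
$\psibar$ are linearly independent on $\X_n$ for large $n$.  As
functions of a small perturbation in $L^{\infty}(\X_n)$, the functionals
$I$, $H$ and $C$ are continuously differentiable, and their gradients at
$\qbar$ are $i'(\qbar)$, $\psibar$ and $1$.  The Lagrange multiplier
rule for two independent constraints gives the equation in (\ref{mf}) on
$\X_n$.  By linear independence the multipliers are unique and do not
depend on $n$.  Finally, $\qbar = f'(-\beta\psibar - \gamma)$ and
$\psibar$ is bounded, which gives the interval $[y_-,y_+]$.

\vspace{.2in}
\noindent
{\bf 3.2 Second-order conditions.}  The formal second variation of
$I + \beta H + \gamma C$ at $\qbar$ is the bounded symmetric form
\[
D(u,v) \doteq \int_{\X} i''(\qbar) \, u v \, dx + \beta \, (u,Gv)
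\qquad (\, u,v \in L^2(\X) \,) \, .
\]
Following \cite{EHT}, we call $\qbar$ {\em nondegenerate} if there is a
$\mu > 0$ such that
\begin{equation} \label{nondeg}
D(p,p) \ge \mu \|p\|^2 \qquad
\mbox{whenever } \; (\psibar,p) = (1,p) = 0 \, .
\end{equation}
In other directions $D$ is allowed to be negative.

%==========================================================================
\section{Nonlinear stability}

\noindent
{\bf 4.1 Refined stability theorem.}  The following statement is
Theorem 7 of \cite{EHT}.  The perturbation is required to be small only
in $L^2(\X)$.  It may change the energy and the circulation, and it may
have infinite information.

\vspace{.2in}
\noindent
{\bf Theorem 1.}  Let $\qbar \in \E^{E,\Gamma}$ be nondegenerate.  There
is a constant $c>1$ such that every solution of (\ref{qg}) with
$\|q(0) - \qbar\| \le c^{-3}$ satisfies
\[
\| q(t) - \qbar \| \; \le \; c \, \| q(0) - \qbar \|
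\qquad \mbox{for all } t>0 \, .
\]
\vspace{.05in}

{\bf Proof.}  {\em The change of variable.}  Let $j \in C^2(\R)$ agree
with $i$ on $[y_-,y_+]$ and, beyond each endpoint, with the second-order
Taylor polynomial of $i$ at that endpoint.  Then $0 < m \le j'' \le M$
for some constants $m$ and $M$, and $\sqrt{j''}$ is Lipschitz on $\R$.
Define
\[
F(q) \doteq \int_{\X} [ \, j(q) - j(\qbar) \, ] \, dx
      + \beta \, [ H(q) - E ] + \gamma \, [ C(q) - \Gamma ] \, .
\]
Given any $q = \qbar + z$ in $L^2(\X)$, let $u$ be the function that has
the sign of $z$ and satisfies
\[
\tfrac{1}{2} \, j''(\qbar) \, u^2 \;=\; j(q) - j(\qbar) - j'(\qbar) \, z \, .
\]
By (\ref{expand}) and (\ref{mf}) the terms of $F$ that are linear in $z$
cancel, and we have exactly
\begin{equation} \label{exact}
2F(q) \;=\; \int_{\X} i''(\qbar) \, u^2 \, dx + \beta \, (z,Gz) \, .
\end{equation}
At each point Taylor's theorem gives
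$u = z \sqrt{j''(\xi)/j''(\qbar)}$ for some $\xi$ with
$|\xi - \qbar| \le |z|$.  Therefore
\begin{equation} \label{pointwise}
\frac{m}{M} \, z^2 \le u^2 \le \frac{M}{m} \, z^2 \, , \qquad
|u - z| \le K z^2 \, ,
\end{equation}
and so $|(\phi,u-z)| \le K \|\phi\|_{\infty} \|z\|^2$ for every bounded
$\phi$.  We take $\phi = 1$, $\psibar$ and $G(u+z)$ in turn, noting that
$(G(u+z),u-z) = (u,Gu) - (z,Gz)$.  In view of (\ref{green}), the
identities (\ref{expand}) and (\ref{exact}) become
\begin{equation} \label{three}
\begin{aligned}
(1,u) \;&=\; C(q) - \Gamma + O(\|z\|^2) \, , \\
(\psibar,u) \;&=\; H(q) - E + O(\|z\|^2) \, , \\
D(u,u) \;&=\; 2F(q) + O(\|z\|^3) \, .
\end{aligned}
\end{equation}

{\em Nondegeneracy.}  Let $p$ be the orthogonal projection of $u$ onto
$\{1,\psibar\}^{\perp}$.  Then
$\|u-p\| \le K ( |(1,u)| + |(\psibar,u)| )$, because
$|(1,\cdot)| + |(\psibar,\cdot)|$ is a norm on the span of $1$ and
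$\psibar$.  The bounded symmetric form
$B \doteq \mu (\cdot,\cdot) - D$ has $B(p,p) \le 0$ by (\ref{nondeg}).
Hence
\[
\mu \|u\|^2 - D(u,u) \; \le \; B(u,u) - B(p,p) \;=\; B(u+p,u-p)
   \; \le \; K \|u\| \, \|u-p\| \, .
\]
Inserting (\ref{pointwise}) and (\ref{three}), we obtain, for all
$q = \qbar + z$ in $L^2(\X)$,
\begin{equation} \label{static}
\frac{\mu m}{M} \, \|z\|^2 \; \le \; 2F(q) +
  K \|z\| \left( |H(q) - E| + |C(q) - \Gamma| + \|z\|^2 \right) .
\end{equation}

{\em Conservation.}  Let $s(t) \doteq \|q(t) - \qbar\|$, and let
$\delta \in (0,1]$ satisfy $s(0) \le \delta$.  At $t=0$, formulas
(\ref{expand}), (\ref{exact}) and (\ref{pointwise}) give
$|H-E| + |C-\Gamma| \le K\delta$ and $F \le K\delta^2$.  These bounds
persist for all time, by (\ref{laws}) with $a=j$.  So (\ref{static})
yields a constant $K_0$, independent of the solution and of $\delta$,
for which
\begin{equation} \label{cubic}
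s(t)^2 \; \le \; K_0 \left( \delta^2 + \delta \, s(t) + s(t)^3 \right)
\qquad (\, t \ge 0 \,) \, .
\end{equation}
Put $c \doteq K_0 + 2$ and suppose that $\delta \le c^{-3}$.  If
$s(t) = c\delta$ at some time, then (\ref{cubic}) gives
$c^2 \le K_0 (c+2) = c^2 - 4$, which is false.  Since $s$ is continuous
and $s(0) < c\delta$, we have $s(t) < c\delta$ for all $t$.  The theorem
follows on taking $\delta = s(0)$, or letting $\delta \rightarrow 0$ if
$s(0)=0$. \hfill $\Box$

\vspace{.2in}
\noindent
{\bf 4.2 Remarks on the proof.}  The only properties of $\qbar$ used in
the proof are (\ref{mf}) and (\ref{nondeg}), and the only properties of
$i$ are that it is smooth on $Y$ with $i''>0$.  Global minimality plays
no part, so nondegenerate metastable states are covered.  So are the
nondegenerate canonical equilibria of Theorem 6 in \cite{EHT}, for which
(\ref{nondeg}) holds without side conditions.  The constant $c$ can be
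computed by following the inequalities.

The penalized functional of \cite{EHT}, with $j$ in place of $i$, is
recovered as a by-product.  Write $\kappa \doteq \mu m/M$, and let $K$
be the constant in (\ref{static}).  For $\|z\| \le \kappa/(4K)$, Young's
inequality turns (\ref{static}) into
\[
2F(q) + \frac{K^2}{\kappa}
  \left( [H(q)-E]^2 + [C(q)-\Gamma]^2 \right)
  \; \ge \; \frac{\kappa}{4} \, \|z\|^2 \, .
\]

To see why $j$ and $u$ are needed, let $z$ equal a fixed constant on a
set of small area $A$ and vanish elsewhere.  If $\rho$ has compact
support and the constant is large, then $I(\qbar+z) = +\infty$ however
small $A$ is.  Even with $j$ in place of $i$, the remainder in the
second-order expansion is in general of order $A$, which is the order of
$\|z\|^2$.  In the variable $u$ the remainder in the last line of
(\ref{three}) is $O(A^{3/2})$.

%==========================================================================
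\section{An example with an exponential tail}

\noindent
The zonal flows computed in Section 6 of \cite{EHT} are based on a gamma
distribution, for which
\[
i(y) = \epsilon^{-1} y - \epsilon^{-2} \log (1 + \epsilon y) \, , \qquad
Y = (-\epsilon^{-1}, \infty) \, , \qquad \epsilon > 0 \, .
\]
This prior violates (\ref{decay}), and the extension of the theory to it
is stated there without proof.  We used (\ref{decay}) only to know that
$f$ is finite on all of $\R$, and thereby to confine $\qbar$ to a
compact subinterval of $Y$.  Here that confinement can be checked
directly.

\vspace{.2in}
\noindent
{\bf Theorem 2.}  Theorem 1 also holds for the gamma prior.
\vspace{.2in}

{\bf Proof.}  The equation in (\ref{mf}) is derived as in Subsection
3.1, and it now reads
\[
h \; \doteq \; 1 + \epsilon ( \beta \psibar + \gamma )
  \;=\; (1 + \epsilon \qbar)^{-1} \qquad \mbox{almost everywhere.}
\]
Thus $h$ is continuous and nonnegative on $\overline{\X}$, and
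$1/h \in L^2(\X)$.  Suppose that $h(x_0)=0$ for some
$x_0 \in \overline{\X}$, and let $d \doteq |x - x_0| \le 1/2$.  Since
$|e_k(x) - e_k(x_0)| \le K \min(1,|k|d)$, the Cauchy-Schwarz inequality
applied to the series for $\psibar$ gives
\[
h(x)^2 \; \le \; K \sum_k |k|^{-4} \min ( 1, |k|^2 d^2 )
       \; \le \; K d^2 \log (1/d) \, .
\]
The reciprocal of the right side is not integrable over any sector with
vertex $x_0$, which contradicts $1/h \in L^2(\X)$.  Hence $h$ lies
between two positive constants, and so does $1 + \epsilon\qbar$.  Both
parts of (\ref{mf}) therefore hold, and the proof of Theorem 1 applies
unchanged. \hfill $\Box$

%==========================================================================
\end{document}
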